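\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\spec}{\operatorname{spec}}

\begin{document}

\title[Exit Time Comparison without Symmetrization]{Exit Time Moments and Lower Ricci Curvature Bounds: Comparison without Symmetrization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Colladay, Langford and McDonald compared the integrated exit time moments of a domain in a closed manifold with those of a spherical cap, assuming a lower bound on Ricci curvature. We give a short proof of their theorem, including the case of equality, in which symmetrization is replaced by the integration of one completed square. We also give a direct proof of their bound for Dirichlet eigenvalues.
\end{abstract}

\maketitle

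\section{Introduction}

Brownian motion tends to leave a domain quickly when the boundary is large, and so isoperimetric inequalities lead to upper bounds for exit times. Sharp bounds of this kind are customarily obtained by symmetrization. This note takes a shorter route to the two main theorems of Colladay, Langford and McDonald \cite{CLM}.

We first fix notation. Let $(M,g)$ be a complete Riemannian manifold. By a \emph{smoothly bounded domain} $\Omega\subset M$ we mean a connected open set that is the interior of a compact submanifold with nonempty smooth boundary. Let $\tau$ be the time at which Brownian motion, with generator $\Delta$, first leaves $\Omega$. The \emph{$L^1$-moment spectrum} of $\Omega$ is the sequence
\[
T_n(\Omega)=\int_\Omega \mathbb E^x[\tau^n]\,dV_g(x),\qquad n\ge1.
\]
Let $\lambda_1\le\lambda_2\le\cdots$ be the Dirichlet eigenvalues of $\Omega$. For an eigenvalue $\nu$, write $a_\nu$ for the $L^2$-norm of the projection of the constant function $1$ onto its eigenspace. The set of eigenvalues with $a_\nu>0$ is denoted $\spec^*(\Omega)$. The first theorem bounds eigenvalues in terms of moments.

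\begin{theorem}[\cite{CLM}]\label{T:eig}
Let $\Omega$ be a smoothly bounded domain in a complete Riemannian manifold. Fix $n\ge1$ and put
\[
S_j=\frac{T_j(\Omega)}{j!}-\sum_{\nu\in\spec^*(\Omega),\ \nu<\lambda_n}\frac{a_\nu^2}{\nu^{j}}.
\]
Then $\lambda_n\le S_{2k-1}/S_{2k}$ for every $k\ge1$. If $\lambda_n\in\spec^*(\Omega)$, the quotient tends to $\lambda_n$ as $k\to\infty$.
\end{theorem}

The inequality for $n=1$ is due to Dryden, Langford and McDonald \cite{DLM}. The proof in \cite{CLM} builds trial functions for the Rayleigh quotient, and uses the spectral expansion of $S_j$ to find the limit. We observe that the expansion gives the inequality as well.

Our main concern is the second theorem. Its model space is the sphere $\mathbb S^d(R)$ in the isoperimetric inequality of B\'erard, Besson and Gallot \cite{BBG}, recalled in Theorem~\ref{T:BBG}.

\begin{theorem}[\cite{CLM}]\label{T:main}
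Let $M$ be a closed connected Riemannian manifold of dimension $d\ge2$ with $\operatorname{Ric}\ge(d-1)K$, where $K\in\mathbb R$. Let $\Omega\subset M$ be a smoothly bounded domain, and let $\Omega^*$ be a geodesic ball that occupies the same fraction of the volume of $\mathbb S^d(R)$ as $\Omega$ does of $M$. Then
\begin{equation}\label{E:main1}
\frac{T_n(\Omega)}{\Vol(\Omega)}\le\frac{T_n(\Omega^*)}{\Vol(\Omega^*)}\qquad\text{for all }n\ge1.
\end{equation}
If $K>0$ and $\Omega^{**}$ is a geodesic ball with that volume fraction in $\mathbb S^d(1/\sqrt K)$, then also
\begin{equation}\label{E:main2}
\frac{T_n(\Omega)}{\Vol(\Omega)}\le\frac{T_n(\Omega^{**})}{\Vol(\Omega^{**})}\qquad\text{for all }n\ge1.
\end{equation}
Equality in \eqref{E:main2} for a single $n$ forces $M$ to be isometric to $\mathbb S^d(1/\sqrt K)$ and $\Omega$ to be a geodesic ball.
\end{theorem}

Comparisons of this type were proved for Euclidean domains by Kinateder, McDonald and Miller \cite{KMM} and for space forms by McDonald \cite{Mc}. Cadeddu, Gallot and Loi \cite{CGL} treated $n=1$ under a Ricci bound. For general $n$, the authors of \cite{CLM} first extend Talenti's pointwise comparison theorem \cite{T} to $M$. They iterate it by means of auxiliary Poisson problems with rearranged data, and settle the case of equality by a separate argument adapted from Kesavan \cite{K}. The later results of Mondino and Vedovato \cite{MV}, Chen and Li \cite{CL}, and Gimeno and Palmer \cite{GP} on exit times in other spaces also rest on Talenti's theorem. The proof of that theorem derives a differential inequality for a distribution function, integrates it, and inverts the result.

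We do without the pointwise theorem. Our induction carries only an upper bound for $\int_E\mathbb E^x[\tau^n]\,dV_g$ in terms of the volume of $E$. The inductive step, Lemma~\ref{L:key}, comes from integrating $2xy\le x^2+y^2$ over $\Omega$ with a suitable weight, and the case of equality is read off from the same computation. No function is rearranged, no distribution function is differentiated or inverted, and no auxiliary boundary value problem is solved. The geometric input is the same as in \cite{CLM}.

The ingredients have a history. The two facts about level sets that we use, \eqref{E:level} below, are those used by Talenti, and the inequality in Lemma~\ref{L:key} can also be deduced from his theorem. Comparing integrals over sets of given volume is the method of mass concentration; see \cite{ALT}. Applying the coarea formula and a quadratic inequality over the whole domain is Cheeger's argument \cite{Chg}, which \cite{CLM}, following \cite{CGL}, uses to relate moments to the Cheeger constant. The measure-preserving function $\sigma$ in our weight goes back to Ryff \cite{R}; see also \cite{FV}. Our contribution is the choice of weight, which makes Cheeger's argument sharp on the cap and lets it be iterated.

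Section 2 states the standard facts on which we rely. Section 3 contains the proofs.

\section{Background}

\subsection{Exit time moments}
Put $u_0=1$ and $u_n(x)=\mathbb E^x[\tau^n]$. These functions are smooth on $\overline\Omega$ and positive in $\Omega$. By Kac's moment formula (see \cite{KMM,Mc}), they are determined by
\begin{equation}\label{E:hier}
-\Delta u_n=nu_{n-1}\quad\text{in }\Omega,\qquad u_n=0\quad\text{on }\partial\Omega\qquad(n\ge1).
\end{equation}
Thus $u_n=n!\,(-\Delta)^{-n}1$, where $\Delta$ is the Dirichlet Laplacian. Expanding $1$ in eigenfunctions gives
\begin{equation}\label{E:spec}
\frac{T_n(\Omega)}{n!}=\sum_{\nu\in\spec^*(\Omega)}\frac{a_\nu^2}{\nu^n},\qquad
\sum_{\nu\in\spec^*(\Omega)}a_\nu^2=\Vol(\Omega).
\end{equation}

\subsection{Ricci bounds and isoperimetry}
Let $M$ be as in Theorem~\ref{T:main}. We write $dm$ for its volume measure and $dA$ for hypersurface measure, both divided by $\Vol(M)$, and we set $P(U)=\int_{\partial U}dA$. With the same normalization on the sphere $\mathbb S^d(\rho)$ of radius $\rho$, let $I_\rho(s)$ be the boundary area of a geodesic ball of measure $s\in(0,1)$. The function $I_\rho$ is continuous and positive, and $I_\rho=I_1/\rho$. Call $\rho$ \emph{admissible} if
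\begin{equation}\label{E:iso}
P(U)\ge I_\rho(m(U))
\end{equation}
for all open sets $U\subset M$ with smooth boundary and $0<m(U)<1$.

\begin{theorem}[B\'erard, Besson and Gallot \cite{BBG}]\label{T:BBG}
There is an explicit admissible radius $R$ that depends only on $d$, $K$ and the diameter $D$ of $M$. For $K>0$ it is
\[
R=\frac1{\sqrt K}\left(\frac{\int_0^{D\sqrt K/2}\cos^{d-1}\theta\,d\theta}{\int_0^{\pi/2}\cos^{d-1}\theta\,d\theta}\right)^{1/d}.
\]
\end{theorem}

The formulas for $K\le0$ will not matter, since our proof applies to every admissible radius.

Suppose $K>0$. Myers's bound $D\le\pi/\sqrt K$ gives $R\le1/\sqrt K$, so $1/\sqrt K$ is admissible. This is the L\'evy--Gromov inequality, and we recall its case of equality. If
\begin{equation}\label{E:rigid}
P(\Omega)=I_{1/\sqrt K}(m(\Omega)),
\end{equation}
then \eqref{E:iso} with $\rho=R$ forces $R=1/\sqrt K$, that is, $D=\pi/\sqrt K$. By Cheng's maximal diameter theorem \cite{C}, $M$ is then isometric to $\mathbb S^d(1/\sqrt K)$. Geodesic balls are the only solutions of the isoperimetric problem on the sphere \cite[\S10]{BZ}, so $\Omega$ is a geodesic ball.

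\section{Main Results}

We begin with the eigenvalue bound.

\begin{proof}[Proof of Theorem~\ref{T:eig}]
The set $\spec^*(\Omega)$ is infinite, because a finite sum of eigenfunctions vanishes on $\partial\Omega$ and cannot equal $1$. Let $\nu_*$ be its least element with $\nu_*\ge\lambda_n$. By \eqref{E:spec},
\[
S_j=\sum_{\nu\ge\nu_*}a_\nu^2\nu^{-j}>0.
\]
Comparing term by term gives $S_{2k-1}\ge\nu_*S_{2k}\ge\lambda_nS_{2k}$. Dominated convergence gives $\nu_*^jS_j\to a_{\nu_*}^2$, so $S_{2k-1}/S_{2k}\to\nu_*$. If $\lambda_n\in\spec^*(\Omega)$, then $\nu_*=\lambda_n$.
\end{proof}

From now on $M$ and $\Omega$ are as in Theorem~\ref{T:main}. Fix an admissible radius $\rho$, and write $I=I_\rho$ and $a=m(\Omega)\in(0,1)$.

\begin{lemma}\label{L:key}
Let $u\in C^\infty(\overline\Omega)$ vanish on $\partial\Omega$, with $u>0$ and $\Delta u<0$ in $\Omega$. Let $F$ be a positive continuous function on $(0,a]$ such that
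\[
\int_E(-\Delta u)\,dm\le F(m(E))
\]
for all Borel sets $E\subseteq\Omega$ of positive measure. Then, for all such $E$,
\begin{equation}\label{E:key}
\int_Eu\,dm\le\int_0^a\min\{r,m(E)\}\,\frac{F(r)}{I(r)^2}\,dr.
\end{equation}
If equality holds for $E=\Omega$, then $P(\Omega)=I(a)$.
\end{lemma}

\begin{proof}
Put $b=\max u$, $\Omega_t=\{u>t\}$, $\mu(t)=m(\Omega_t)$ and $\sigma=\mu\circ u$. A smooth function has zero differential almost everywhere on each of its level sets. Applying this to $u$, and then to its first derivatives in charts, shows that $\Delta u=0$ almost everywhere on $\{u=t\}$. As $\Delta u<0$, every level set is null. Hence $\mu$ is continuous, and $\sigma$ is uniformly distributed: it carries $m|_\Omega$ to Lebesgue measure on $(0,a)$.

Fix $E$ and let $h(r)=\min\{r,m(E)\}$. Then
\begin{equation}\label{E:J}
\int_Eu\,dm=\int_0^bm(E\cap\Omega_t)\,dt\le\int_0^bh(\mu(t))\,dt=:J<\infty.
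\end{equation}
By Sard's theorem, almost every $t\in(0,b)$ is a regular value of $u$. For such $t$, the isoperimetric inequality and the divergence theorem give
\begin{equation}\label{E:level}
P(\Omega_t)\ge I(\mu(t)),\qquad
\int_{\partial\Omega_t}|\nabla u|\,dA=\int_{\Omega_t}(-\Delta u)\,dm\le F(\mu(t)).
\end{equation}
Since $\sigma=\mu(t)$ on $\partial\Omega_t$, the coarea formula yields
\begin{align*}
X&:=\int_\Omega\frac{h(\sigma)}{I(\sigma)}\,|\nabla u|\,dm
=\int_0^b\frac{h(\mu(t))}{I(\mu(t))}\,P(\Omega_t)\,dt\ \ge\ J,\\
Y&:=\int_\Omega\frac{h(\sigma)}{F(\sigma)}\,|\nabla u|^2\,dm
=\int_0^b\frac{h(\mu(t))}{F(\mu(t))}\int_{\partial\Omega_t}|\nabla u|\,dA\,dt\ \le\ J.
\end{align*}
Now multiply the elementary inequality
\[
\frac{2|\nabla u|}{I(\sigma)}\le\frac{|\nabla u|^2}{F(\sigma)}+\frac{F(\sigma)}{I(\sigma)^2}
\]
by $h(\sigma)$ and integrate over $\Omega$. Because $\sigma$ is uniformly distributed, we obtain
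\begin{equation}\label{E:chain}
J\le2X-Y\le\int_\Omega h(\sigma)\frac{F(\sigma)}{I(\sigma)^2}\,dm=\int_0^ah(r)\frac{F(r)}{I(r)^2}\,dr.
\end{equation}
Together with \eqref{E:J}, this proves \eqref{E:key}.

If equality holds for $E=\Omega$, then \eqref{E:chain} forces $X=J$. Hence $P(\Omega_t)=I(\mu(t))$ for almost every $t\in(0,b)$. By Hopf's lemma $\nabla u\ne0$ on $\partial\Omega$, so $P(\Omega_t)\to P(\Omega)$ as $t\downarrow0$. Therefore $P(\Omega)=I(a)$.
\end{proof}

It remains to check that the moments of a cap satisfy the same recursion with equality.

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $m_0$ be the normalized volume on $\mathbb S^d(\rho)$, and let $B_s$ be the ball of measure $s$ about a fixed pole. Let $v_0=1,v_1,v_2,\dots$ solve \eqref{E:hier} on $B_a$, and put
\[
F_n(s)=\int_{B_s}v_n\,dm_0,\qquad 0<s\le a.
\]
By uniqueness $v_n$ is radial. We regard it as a function of the coordinate $r$ that equals $s$ on $\partial B_s$. Since $|\nabla r|=I(r)$, the divergence theorem on $B_r$ reads
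\[
-I(r)^2v_n'(r)=nF_{n-1}(r)\qquad(n\ge1).
\]
As $v_n(a)=0$, two integrations give
\begin{equation}\label{E:model}
F_n(s)=\int_0^s\!\int_q^a\frac{nF_{n-1}(r)}{I(r)^2}\,dr\,dq
=\int_0^a\min\{r,s\}\,\frac{nF_{n-1}(r)}{I(r)^2}\,dr.
\end{equation}

We claim that, for all $n\ge0$ and all Borel sets $E\subseteq\Omega$ of positive measure,
\begin{equation}\label{E:claim}
\int_Eu_n\,dm\le F_n(m(E)).
\end{equation}
For $n=0$ both sides equal $m(E)$. If the claim holds for $n-1$, then by \eqref{E:hier} Lemma~\ref{L:key} applies with $u=u_n$ and $F=nF_{n-1}$. By \eqref{E:model}, its conclusion is exactly \eqref{E:claim}.

Taking $E=\Omega$ and dividing by $a$, we find
\[
\frac{T_n(\Omega)}{\Vol(\Omega)}\le\frac{T_n(B_a)}{\Vol(B_a)}.
\]
This is \eqref{E:main1} when $\rho=R$, and \eqref{E:main2} when $K>0$ and $\rho=1/\sqrt K$. If equality holds in \eqref{E:main2} for some $n$, then the last assertion of Lemma~\ref{L:key} gives \eqref{E:rigid}. Hence $M$ is isometric to $\mathbb S^d(1/\sqrt K)$ and $\Omega$ is a geodesic ball.
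\end{proof}

\end{document}
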